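\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\dq}{\overline{\partial}}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Dom}{Dom}
\newtheorem{thm}{Theorem}[section]
\numberwithin{equation}{section}

\title[The dichotomy for canonical sheaves]
{A short proof of the dichotomy for canonical sheaves at isolated canonical Gorenstein singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $L^2$-theory of $\dq$ on a singular complex space $X$ involves the Grauert--Riemenschneider
sheaf $\K_X$ and its subsheaf $\K_X^s$, defined by a Dirichlet condition along the singular set.
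Ruppenthal has shown that at an isolated canonical Gorenstein singularity $\K_X^s$ equals either $\K_X$ or
$\m\K_X$, and has expressed it through a resolution. We derive this theorem, together with the coherence of $\K_X^s$,
from one pointwise estimate. A separate argument computes $\K_X^s$ at every isolated singularity
and so decides which of the two cases occurs.
\end{abstract}

\maketitle

\section{Introduction}

A complex manifold has one canonical sheaf, but a singular space $X$ of pure dimension $n$ has several.
They differ in the behaviour that is required of a holomorphic $n$-form as it approaches the singular set.
If $X$ is normal and nothing is required, one obtains the dualising sheaf $\omega_X$. Square-integrability leads to
the sheaf $\K_X$ of Grauert and Riemenschneider \cite{GR}. The two coincide at canonical Gorenstein singularities.

A third sheaf $\K_X^s\subset\K_X$ was introduced by Ruppenthal in \cite{R1}. Its sections are the forms that can be approximated,
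in the graph norm of $\dq$, by forms vanishing near $\Sing X$. Through duality, it governs the $L^2$-cohomology
of $(0,q)$-forms at isolated singularities (see \cite{OV2}, \cite{R1}, \cite{R2}). Recently, Ruppenthal \cite{R3} found
that there are only two possibilities for $\K_X^s$ at an isolated canonical Gorenstein singularity.
Our first aim is a simpler proof of that result.

\medskip
Let $x_0\in X$ be an isolated singularity, $\m$ its ideal sheaf, and $\pi:M\to X$ a resolution of singularities.
As in \cite{R3}, $Z=\pi^{-1}(\{x_0\})$ is the unreduced fibre: its ideal sheaf $\OO(-Z)=\m\OO_M$ is generated
by the pull-backs of the coordinates of a local embedding centred at $x_0$.
In the first two theorems, $Z$ need not be a divisor.

\begin{thm}\label{thm:chain}
Near any isolated singularity, and for any resolution,
\begin{equation}\label{eq:chain}
\m\K_X\ \subset\ \pi_*\big(\K_M\otimes\OO(-Z)\big)\ \subset\ \K_X^s\ \subset\ \K_X .
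\end{equation}
In particular, $\K_X^s$ is coherent if all singularities of $X$ are isolated.
\end{thm}

At a canonical Gorenstein singularity, the left end of \eqref{eq:chain} has codimension one in the right end.
This gives at once the main theorem of \cite{R3}:

\begin{thm}[\cite{R3}, Theorem 1.2]\label{thm:main}
Let $x_0$ be an isolated canonical Gorenstein singularity and $\pi:M\to X$ any resolution.
Near $x_0$, exactly one of the following holds:
\begin{align}
\K_X^s&=\K_X=\omega_X=\pi_*\K_M,\label{eq:first}\\
\K_X^s&=\m\otimes\K_X=\m\otimes\omega_X=\pi_*\big(\K_M\otimes\OO(-Z)\big).\label{eq:second}
\end{align}
\end{thm}

Following \cite{R3}, we call $x_0$ of the \emph{first kind} in case \eqref{eq:first} and of the \emph{second kind} in case \eqref{eq:second}.

In \cite{R3}, these results take three separate approximation arguments. Coherence is deduced from a theorem on bounded
forms, which rests on plurisubharmonic cut-off functions of Sibony \cite{S}. The dichotomy and the formula in \eqref{eq:second}
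each need an approximation by the doubly logarithmic cut-off functions of Pardon and Stern \cite{PS}.
We use neither family of functions. We approximate once, with the dilations $\chi(k\|z\|)$ of a fixed function, and the rest is linear algebra.

The middle inclusion in \eqref{eq:chain} is not new as a statement. It is noted in the introduction of \cite{R2}, as a consequence of the proof of
\cite{R1}, Lemma 6.1. It is proved again in \cite{R3}, Section 4.2, starting as we do from the square-integrability of $\eta/\|z\|$ for a section $\eta$.
Cutting off by dilation is also classical: it shows that an $H^1$-function which stays in $L^2$ after division by the boundary
distance lies in $H^1_0$ (\cite{EE}, Section V.3), and it appears on singular spaces in \cite{OV1}, Section 2.3.
Our point is that this device suffices for the middle inclusion, and that the other assertions then need no further analysis.

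\medskip
Our second aim is to tell the two kinds apart. We call $\pi$ a \emph{log resolution} if $Z$ is a divisor
whose support $|Z|$ has simple normal crossings. Let then $T$ be the set of points lying on at least three
components of $|Z|$, and $\I_T$ its ideal sheaf.

\begin{thm}\label{thm:formula}
Near any isolated singularity, and for any log resolution,
$$\K_X^s\ =\ \pi_*\big(\I_T\otimes\K_M\otimes\OO(|Z|-Z)\big).$$
\end{thm}

By \cite{R1}, Theorem 1.10, one has $\K_X^s=\pi_*(\K_M\otimes\OO(-D))$ for some resolution and some $D\geq Z-|Z|$,
and $D=Z-|Z|$ will do if there are only double crossings. The new feature of Theorem \ref{thm:formula} is the factor $\I_T$.
Ideals of this type also arise from integrability conditions with logarithmic weights in the work of Chan \cite{C}.
It was conjectured in the introduction of \cite{R2} that $D=Z-|Z|$ is always possible. We shall see that this fails in dimension three.

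\begin{thm}\label{thm:kinds}
Let $x_0$ be an isolated canonical Gorenstein singularity. On a log resolution, write $Z=\sum m_iE_i$, and let $a_i$ be
the discrepancy of $E_i$. Then $x_0$ is of the first kind if and only if $a_i+1\geq m_i$ for all $i$,
and no three components with $a_i+1=m_i$ have a common point.

Among the canonical surface singularities, exactly those of type $A$ are of the first kind.
\end{thm}

The last assertion is \cite{R3}, Theorem 1.5. Its proof there goes through Takegoshi vanishing, $L^2$-Serre duality and known
obstructions to solving $\dq$, none of which is needed here. We do not revisit the cohomological applications
in \cite{R3}, Theorems 1.3 and 1.4.

\medskip
Section \ref{sec:def} fixes the definitions. Section \ref{sec:proof} contains the complete proofs of Theorems \ref{thm:chain} and \ref{thm:main}.
They do not depend on the last two sections, which treat Theorems \ref{thm:formula} and \ref{thm:kinds}.

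\section{Two $\dq$-operators and their canonical sheaves}\label{sec:def}

Throughout, $X$ is a reduced complex space of pure dimension $n$. Its regular part $X^*$ carries a Hermitian metric
that is locally induced by an embedding into some $\C^N$ with a smooth Hermitian metric.
Integrals over subsets of $X$ are taken over their regular points.

\subsection{The operators $\dq_w$ and $\dq_s$}

Let $U\subset X$ be open. A form $f$ on $U\cap X^*$ lies in $\Dom\dq_w$ if $f$ and its distributional derivative $\dq f$
are square-integrable on each compact subset of $U$. It lies in $\Dom\dq_s$ if, moreover, there are $f_j\in\Dom\dq_w$,
each vanishing near $\Sing X$, with $f_j\to f$ and $\dq f_j\to\dq f$ in $L^2$ on each compact subset of $U$.
The kernels of these operators on $(n,0)$-forms are the sheaves of vector spaces $\K_X$ and $\K_X^s$, respectively. They agree over $X^*$.

\subsection{Resolution of singularities}

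A resolution $\pi:M\to X$ is a proper holomorphic map from a manifold such that $\pi^{-1}(X^*)$ is dense and is mapped
biholomorphically onto $X^*$. For an $(n,0)$-form $\eta$ and a $(0,1)$-form $\beta$ we have, up to normalising constants,
\begin{equation}\label{eq:norm}
|\eta|^2\,dV=\eta\wedge\overline{\eta},\qquad |\beta\wedge\eta|=|\beta|\,|\eta|.
\end{equation}
So the $L^2$-norm of an $(n,0)$-form does not involve the metric and is preserved by $\pi^*$.
Since square-integrable holomorphic functions on a manifold extend across nowhere dense analytic sets, it follows that
\begin{equation}\label{eq:GR}
\K_X=\pi_*\K_M .
\end{equation}
This sheaf is coherent by Grauert's direct image theorem.

At a Gorenstein singularity, $X$ is normal, and the sheaf $\omega_X$ of holomorphic $n$-forms on $X^*$ has a single local generator $\sigma$.
The singularity is canonical if $\pi^*\sigma$ extends holomorphically to $M$. Its orders of vanishing along the exceptional components
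are the discrepancies. In this case \eqref{eq:GR} gives
\begin{equation}\label{eq:free}
\K_X=\omega_X=\OO_X\cdot\sigma .
\end{equation}

\section{$\K_X^s$ at isolated singularities}\label{sec:proof}

We now prove Theorems \ref{thm:chain} and \ref{thm:main}. The statements are local, so let $x_0=0$ be the only singular point of
$X\subset\C^N$. Put $r=\|z\|$. After shrinking $X$, we have $r<1$, and $|\dq r|$ is bounded.
Fix a smooth function $\chi:\R\to[0,1]$ with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$.

\subsection{The chain of inclusions}

The four sheaves in \eqref{eq:chain} agree outside $0$, so we compare their stalks at $0$.
The first inclusion follows from \eqref{eq:GR} and $\pi^*\m\subset\OO(-Z)$. The last one holds by definition.

Let $\eta$ be a germ of $\pi_*(\K_M\otimes\OO(-Z))$. Near each point of the compact set $\pi^{-1}(0)$, the form $\pi^*\eta$
is a combination of $\pi^*z_1,\dots,\pi^*z_N$ with holomorphic $n$-forms as coefficients. Hence $\pi^*(\eta/r)$ is bounded there,
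and \eqref{eq:norm} shows that $\eta/r\in L^2(U)$ for some neighbourhood $U$ of $0$.

The forms $\eta_k=\chi(kr)\,\eta$ vanish near $0$. Both $\eta-\eta_k$ and $\dq\eta_k=k\chi'(kr)\,\dq r\wedge\eta$ are supported
in $\{r\leq 2/k\}$, where $k\leq 2/r$. Thus, with $C$ independent of $k$,
\begin{equation}\label{eq:key}
|\eta-\eta_k|+|\dq\eta_k|\ \leq\ C\,\mathbf{1}_{\{r\leq 2/k\}}\,\frac{|\eta|}{r}.
\end{equation}
The right-hand side tends to $0$ in $L^2(U)$ by dominated convergence. So $\eta\in\K^s_{X,0}$, and \eqref{eq:chain} is proved.

\subsection{Coherence}

As $\OO_{X,0}=\C\oplus\m_0$, every vector space between $\m_0\K_{X,0}$ and $\K_{X,0}$ is an $\OO_{X,0}$-module.
By \eqref{eq:chain}, $\K_X^s$ is therefore a submodule of $\K_X$, and the quotient is a finite direct sum of copies of $\OO_X/\m$.
So $\K_X^s$ is the kernel of a morphism of coherent sheaves. This completes the proof of Theorem \ref{thm:chain}. \qed

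\subsection{Canonical Gorenstein singularities}

By \eqref{eq:free}, we have $\m\otimes\K_X=\m\K_X$, and $\K_{X,0}/\m_0\K_{X,0}\cong\C$.
Hence exactly one of the three inclusions in \eqref{eq:chain} is strict. If it is the last one, then the first three sheaves coincide,
which is \eqref{eq:second}. Otherwise $\K_X^s=\K_X$, and \eqref{eq:GR} gives \eqref{eq:first}.
This proves Theorem \ref{thm:main}. \qed

\section{Smooth representation of $\K_X^s$}\label{sec:formula}

We turn to Theorem \ref{thm:formula}, keeping the notation of Section \ref{sec:proof}. Let $\pi$ be a log resolution,
and put $\mathcal S=\I_T\otimes\K_M\otimes\OO(|Z|-Z)\subset\K_M$.

\subsection{Monomial coordinates}

Around a point $p\in|Z|$, choose coordinates $w$ in which $Z$ is the divisor of a monomial $w^m$.
By rescaling, we may take them to be defined near the closed unit polydisc $P$, with $P$ as small a neighbourhood of $p$ as we like.
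Then $\pi^*z_\nu=w^mu_\nu$, where the $u_\nu$ are holomorphic and have no common zero. Consequently, on $P$,
\begin{equation}\label{eq:chart}
\pi^*r\sim|w^m|,\qquad \Big|w_i\frac{\partial(\pi^*z_\nu)}{\partial w_i}\Big|\lesssim|w^m| .
\end{equation}

To an exponent $\alpha\in\mathbb N_0^n$ we attach the integers $b_i=\alpha_i+1-m_i$. Note that $b_i\leq0$ forces $m_i\geq1$.
Call $\alpha$ \emph{admissible} if all $b_i$ are non-negative and at most two of them are zero.
A monomial lies in $\I_{T,p}$ exactly if it omits at most two of the variables $w_i$ with $m_i\geq1$.
So $\mathcal S_p$ is generated by finitely many forms $w^\alpha dw$ with $\alpha$ admissible, where $dw=dw_1\wedge\dots\wedge dw_n$.
A germ $g\,dw$ lies in $\mathcal S_p$ if and only if all exponents in the Taylor series of $g$ are admissible.

\subsection{The inclusion $\pi_*\mathcal S\subset\K_X^s$}

Let $\eta\in(\pi_*\mathcal S)_0$. If $\alpha$ is admissible, then $|w^\alpha|^2/\pi^*r^2\sim\prod|w_i|^{2b_i-2}$.
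A factor with $b_i>0$ is bounded. If $b_i=0$, then $|w_i|\geq|w^m|\gtrsim\epsilon$ on $\{\pi^*r\geq\epsilon\}$, so that this factor
contributes $O(|\log\epsilon|)$ to the integral over that set. Covering $|Z|$ by finitely many polydiscs, we find a neighbourhood $U$ of $0$ with
\begin{equation}\label{eq:log}
\int_{U\cap\{r\geq\epsilon\}}\frac{|\eta|^2}{r^2}\,dV\ \lesssim\ \log^2\epsilon\qquad(0<\epsilon\leq 1/2).
\end{equation}

Here we do use logarithmic cut-off functions, as in \cite{PS} and \cite{R1}, Lemma 6.1. Let $\mu_k=1-\chi(2^{-k}|\log r|)$ for $k\geq1$.
These functions vanish near $0$ and tend to $1$ pointwise. The form $\dq\mu_k$ is zero outside the shell $\{2^k<|\log r|<2^{k+1}\}$
and satisfies $|\dq\mu_k|\lesssim 2^{-k}/r$. By \eqref{eq:log}, the forms $\dq\mu_k\wedge\eta$ are bounded in $L^2(U)$.
They are also orthogonal, because the shells are disjoint. Hence the means $\eta_j=j^{-1}(\mu_1+\dots+\mu_j)\eta$ satisfy
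$\|\dq\eta_j\|^2\lesssim1/j$. As $\eta_j\to\eta$ in $L^2(U)$, we get $\eta\in\K^s_{X,0}$.

\subsection{The inclusion $\K_X^s\subset\pi_*\mathcal S$}

We average over tori, and then apply the classical argument that balls in $\R^3$ have positive capacity.

Let $\eta\in\K^s_{X,0}$. Choose forms $\eta_j$ vanishing near $0$, with $\eta_j\to\eta$ and $\dq\eta_j\to0$ in $L^2(U)$ for a neighbourhood $U$ of $0$.
After mollifying on $X^*$ and shrinking $U$, we may assume that they are smooth. Take a chart at $p\in|Z|$ with $\pi(P)\subset U$, and write
$\pi^*\eta_j=g_j\,dw$ and $\pi^*\eta=g\,dw$ with $g=\sum c_\alpha w^\alpha$. Then $g_j\to g$ in $L^2(P)$.
By \eqref{eq:chart}, the vector $w_i\,\partial/\partial w_i$ has length $\lesssim|w^m|$ in the metric pulled back from $X$.
Together with \eqref{eq:norm}, this yields for each $i$
\begin{equation}\label{eq:energy}
\int_P\Big|\overline w_i\frac{\partial g_j}{\partial\overline w_i}\Big|^2\frac{dV(w)}{|w^m|^2}
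\ \lesssim\ \|\dq\eta_j\|^2_{L^2(U)}\ \longrightarrow\ 0 .
\end{equation}

Fix $\alpha$. Put $w_i=\exp(-t_i+\sqrt{-1}\,\theta_i)$ with $t\in\R_+^n=(0,\infty)^n$, and let $F_j(t)$ be the mean value of $w^{-\alpha}g_j$ over $\theta$.
Then $F_j\to c_\alpha$ in $L^2_{loc}(\R^n_+)$. Since
$2\overline w_i\,\partial/\partial\overline w_i=-\partial/\partial t_i+\sqrt{-1}\,\partial/\partial\theta_i$,
the derivative $\partial F_j/\partial t_i$ is the mean value of $-2w^{-\alpha}\,\overline w_i\,\partial g_j/\partial\overline w_i$.
Now $dV(w)=e^{-2(t_1+\dots+t_n)}dt\,d\theta$, so the Cauchy--Schwarz inequality and \eqref{eq:energy} give
\begin{equation}\label{eq:F}
\int_{\R^n_+}|\nabla F_j|^2\,e^{-2b\cdot t}\,dt\ \longrightarrow\ 0 .
\end{equation}

Suppose that $\alpha$ is not admissible. Then there is a set $I$ consisting either of one index with $b_i\leq-1$, or of three indices with $b_i=0$.
Split $t=(t',t'')$ with $t'=(t_i)_{i\in I}$. Restrict $t''$ to the unit cube, and write $t'=s\xi$ in polar coordinates
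(so $\xi=1$ if $|I|=1$). In both cases
\begin{equation}\label{eq:weight}
e^{-2b\cdot t}\,dt\ \gtrsim\ s^2\,ds\,d\xi\,dt'' .
\end{equation}
In the first case this holds because $e^{2s}\geq s^2$, and in the second because $s^2$ is the Jacobian.

As $m_i\geq1$ for $i\in I$, we have $\pi^*r\lesssim e^{-s}$. So $F_j(s\xi,t'')=0$ for large $s$. Therefore, for $s\geq1$,
$$|F_j(s\xi,t'')|^2\ \leq\ \Big(\int_1^\infty|\nabla F_j(\tau\xi,t'')|\,d\tau\Big)^2
\ \leq\ \int_1^\infty|\nabla F_j(\tau\xi,t'')|^2\,\tau^2\,d\tau .$$
Integrate over $1<s<2$, $\xi$ and $t''$. By \eqref{eq:F} and \eqref{eq:weight}, $F_j\to0$ in $L^2$ on a non-empty open subset of $\R^n_+$,
whence $c_\alpha=0$. Thus $\pi^*\eta\in\mathcal S_p$ for every $p\in|Z|$, and Theorem \ref{thm:formula} is proved. \qed

\section{Characterisation of the two kinds}\label{sec:kinds}

It remains to deduce Theorem \ref{thm:kinds} and to show that triple crossings really matter.

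\subsection{The numerical criterion}

The singularity is of the first kind exactly if the generator $\sigma$ in \eqref{eq:free} lies in $\K^s_{X,0}$.
In monomial coordinates, $\pi^*\sigma$ is a unit times $w^a\,dw$, where the entries of $a$ are the discrepancies of the components through $p$,
and zero for the remaining coordinates. By Theorem \ref{thm:formula}, the condition is that $a$ be admissible at every $p\in|Z|$.
This is the first assertion of Theorem \ref{thm:kinds}.

\subsection{Surface singularities}

On the minimal resolution of a canonical surface singularity, all $a_i$ are zero. The $E_i$ are smooth $(-2)$-curves with normal crossings, and their dual graph
is the Dynkin diagram of the singularity (see \cite{D}). Such a singularity is rational. So, by Artin \cite{A}, Theorem 4,
$\m\OO_M=\OO(-Z)$ for the least positive exceptional cycle $Z$ with $Z\cdot E_i\leq0$ for all $i$.

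By the criterion, $x_0$ is of the first kind if and only if $Z=|Z|$, that is, if and only if $|Z|\cdot E_i\leq0$ for all $i$.
But $|Z|\cdot E_i$ is the number of neighbours of $E_i$ minus two. The condition therefore says that the diagram has no branch point,
which means that it is of type $A$. This finishes the proof of Theorem \ref{thm:kinds}. \qed

\subsection{A threefold with a triple crossing}

Let $X$ be the quotient of $\C^3$, with coordinates $y_1,y_2,y_3$, by the group generated by
$\operatorname{diag}(\zeta,\zeta^2,\zeta^4)$, where $\zeta$ is a primitive seventh root of unity.
The group lies in $SL_3(\C)$ and acts freely outside the origin. So $X$ has an isolated canonical Gorenstein singularity,
with $\sigma=dy_1\wedge dy_2\wedge dy_3$. Put
$$v_1=\tfrac17(1,2,4),\qquad v_2=\tfrac17(2,4,1),\qquad v_3=\tfrac17(4,1,2).$$
Then $X$ is the toric variety of the positive octant for the lattice $\mathbb Z^3+\mathbb Zv_1$. The octant is subdivided into seven unimodular cones by
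$$\langle v_1,v_2,v_3\rangle,\qquad\langle e_3,v_1,v_3\rangle,\qquad\langle e_1,e_3,v_3\rangle$$
and their images under cyclic permutation of the coordinates. This gives a resolution with exceptional components $E_1,E_2,E_3$, which meet in a point.
An invariant monomial $y^u$ has order $u\cdot v_i$ along $E_i$, and $a_i=(1,1,1)\cdot v_i-1=0$.

On the three cones displayed, the invariant monomials $y_1y_2y_3$, $y_1y_2^3$ and $y_2^7$, respectively, have order one at each generator $v_i$
and order zero at each generator $e_l$. Hence $\m\OO_M=\OO(-E_1-E_2-E_3)$. We have a log resolution with $a_i+1=m_i$ for $i=1,2,3$, so
the singularity is of the second kind, and $\sigma\notin\K^s_{X,0}$.

On the other hand,
$$\sigma=7^{-3}\,y_1y_2y_3\; d\log y_1^7\wedge d\log y_2^7\wedge d\log y_3^7 .$$
Here $y_1y_2y_3\in\m$, and the wedge product has at most simple poles on any resolution.
So $\sigma$ is a section of $\pi_*(\K_M\otimes\OO(|Z|-Z))$ for \emph{every} log resolution, and the conjecture from \cite{R2} fails for $X$.
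Statements that take $D=Z-|Z|$ in all dimensions, such as Theorem 1.2 in the arXiv version of \cite{OV2} (which draws on a preprint version of \cite{R1}),
should thus be read with this as a hypothesis, as is done in \cite{R2}.

\end{document}
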